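\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{thm}{section}
\numberwithin{equation}{thm}

\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ql}{\overline{\Q}_\ell}
\newcommand{\bfZ}{{\mathbf Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\Alt}{\mathsf{A}}
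\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Gauss}{\mathsf{Gauss}}

\begin{document}
\title[The Conway group $2.\Co_1$ in characteristic $3$]
{Rigid local systems with monodromy group $2.\Co_1$ in characteristic $3$, and the Leech lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exponential sums of the polynomial $x^4y+xy^6+rx^5+sx+ty$ in characteristic $3$. They are the traces of a local system of rank $24$ on $\A^3/\F_3$, whose arithmetic and geometric monodromy groups are the full automorphism group $2.\Co_1$ of the Leech lattice. Fixing $r$ and $t\ne0$ gives rigid local systems on the affine line with the same group. The local systems of Katz, Rojas-Le\'on and Tiep with groups $\Co_2$ and $\Co_3$ occur on two coordinate subspaces, where a lattice vector becomes invariant. The lattice itself is, up to scaling, the Mordell--Weil lattice of an explicit elliptic curve.
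\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Katz, Rojas-Le\'on and Tiep found local systems of rank $23$ in characteristic $3$ with monodromy groups $\Co_3$ \cite{KRT-Co3} and $\Co_2$ \cite{KRT-Co2}, and one of rank $24$ in characteristic $2$ with group $2.\Co_1$ \cite{KRT-Co1}. Each needed its own inequality for sums of digits, and they note in \cite{KRT-Co1} that the Leech lattice plays no part in their proofs.

We show that the two examples in characteristic $3$ are parts of a single object. The sums of
$$x^4y+xy^6+rx^5+sx+ty$$
have monodromy group $2.\Co_1$ (Theorem \ref{main}). On the line $r=s=0$ the monodromy fixes a Leech vector of norm $4$, and on the plane $t=0$ it fixes one of norm $6$. Their orthogonal complements are the local systems of \cite{KRT-Co2} and \cite{KRT-Co3}, and their Gram matrix is the matrix of exponents of $x^4y+xy^6$ (Corollary \ref{conway}). To our knowledge, $2.\Co_1$ had not been realized by explicit exponential sums in characteristic $3$.

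Section 1 contains the geometry of the family. Section 2 reduces finiteness of the monodromy to one inequality, which Section 3 proves by a short argument without machine computation. Section 4 identifies the groups; here we use \cite{H-M} and \cite{ATLAS}, and thus the classification of finite simple groups. Section 5 produces the lattice.

\section{The set up, and general results}
Throughout, the characteristic is $3$. Let $\ell\ne3$ be a prime, $\psi$ a nontrivial $\Ql^\times$-valued additive character of $\F_3$, and $\chi_2$ the quadratic character. For a finite extension $K/\F_3$, we write $\psi_K$ for the composite of $\psi$ with the trace. Put
$$f_{r,s,t}(x,y):=x^4y+xy^6+rx^5+sx+ty,$$
$$S_K(r,s,t):=\sum_{x,y\in K}\psi_K(f_{r,s,t}(x,y)).$$
With $\pi:\A^2\times\A^3\to\A^3$ the projection onto $(r,s,t)$-space, define
$$\sG:=R^2\pi_!\sL_{\psi(f)}(1).$$

For geometric questions it is convenient to use also the polynomial
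$$f'_{r,s,t}(x,y):=xy^2+(x^{12}+t)y+rx^5+sx$$
and the sheaf $\sG':=R^2\pi_!\sL_{\psi(f')}(1)$. We have
$$f_{r^3,s^3,t}(x^3,y)=x^{12}y+ty+(xy^2+rx^5+sx)^3.$$
Since $x\mapsto x^3$ is a universal homeomorphism and $\sL_{\psi(g^3)}\cong\sL_{\psi(g)}$, the complex $R\pi_!\sL_{\psi(f')}$ is the pullback of $R\pi_!\sL_{\psi(f)}$ by $(r,s,t)\mapsto(r^3,s^3,t)$. This map is also a universal homeomorphism. So $\sG$ and $\sG'$ have the same monodromy groups, on $\A^3$ and on each coordinate subspace.

Where $x\ne0$ we may complete the square. With $\eta:=y+(x^{12}+t)/2x$, we get
$$f'=x\eta^2+h(x),\qquad h(x):=sx+rx^5-(x^{12}+t)^2/x.$$

\begin{lem}\label{lisse}
The sheaf $\sG$ is lisse of rank $24$ on $\A^3/\F_3$, geometrically irreducible, pure of weight zero, and self dual. Its trace at $(r,s,t)\in K^3$ is $S_K(r,s,t)/\#K$, and $S_K(r,s,t)\in\Z$.
\end{lem}

\begin{proof}
We may work with $\sG'$. Fix a geometric point $(r,s,t)$. Integrating over $\eta$ gives
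$$H^i_c(\G_m\times\A^1,\sL_{\psi(f')})\cong\Gamma\otimes H^{i-1}_c(\G_m,\sL_{\chi_2}\otimes\sL_{\psi(h)}),$$
where $\Gamma:=H^1_c(\A^1,\sL_{\psi(\eta^2)})$ has dimension one. The function $h$ has a pole of order $23$ at $\infty$. At $0$ it has a simple pole if $t\ne0$, and no pole if $t=0$. So these groups vanish for $i\ne2$, and for $i=2$ the dimension is $24$ if $t\neq0$ and $23$ if $t=0$. On the line $x=0$ we have $f'=ty$. This line contributes nothing if $t\ne0$, and contributes $\Ql(-1)$ in degree $2$ if $t=0$. By excision, $R^i\pi_!\sL_{\psi(f')}=0$ for $i\ne2$, and every stalk of $\sG'$ has dimension $24$. This also gives the trace formula.

Now $\sG'(-1)[3]$ is the Fourier transform, relative to the $r$-line, of the rank one perverse sheaf $\sL_{\psi(xy^2+x^{12}y+rx^5)}[3]$. By \cite[\S2]{Ka-Lau} it is perverse, geometrically simple, and pure of weight $5$. Hence it is the middle extension of $\sM[3]$ for a geometrically irreducible local system $\sM$ on a dense open set $j:U\hookrightarrow\A^3$, and $\sG'(-1)=j_\star\sM$. A stalk of $j_\star\sM$ is the space of invariants in $\sM$ of the local fundamental group. All stalks have full dimension, so $\sG'$ is lisse.

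Finally $f(-x,-y)=-f(x,y)$, so $S_K$ is a real element of $\Z[\zeta_3]$, that is, an integer. An irreducible local system which is pure of weight zero with real traces is self dual.
\end{proof}

Let $k/\F_3$ be finite, $r\in k$ and $t\in k^\times$. We denote by $\sF_{r,t}$ the restriction of $\sG'$ to the $s$-line with these values of $r$ and $t$. Its trace function on a finite extension $K/k$ is
$$s\mapsto\frac{\Gauss(\psi_K,\chi_2)}{\#K}\sum_{x\in K^\times}\chi_2(x)\,\psi_K\bigl(sx+rx^5-(x^{12}+t)^2/x\bigr).$$
Up to a constant field twist, $\sF_{r,t}$ is the Fourier transform of a middle extension sheaf of rank one. It is therefore geometrically irreducible, and rigid \cite[3.0.2]{Ka-RLS}.

Let $I$ and $P$ be the inertia and wild inertia groups at $s=\infty$, and let $J<I$ be the subgroup of index $22$ given by $z^{22}=s$. Let $\Theta$ be the group of those characters of $P$ which extend to characters of $J$ of Swan conductor at most $23$. Such a character of $J$ is the product of $\sL_{\psi(\kappa z^{23})}$, for a unique $\kappa\in\overline{\F}_3$, and a character of Swan conductor less than $23$, cf. \cite[8.5.7.1]{Ka-GKM}. This defines a homomorphism
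$$\kappa:\Theta\to\overline{\F}_3.$$
Its kernel consists of the characters which are trivial on the upper numbering subgroup $I^{(23/22)}=J^{(23)}$. Conjugation by an element of $I$ multiplies $\kappa$ by an element of $\mu_{22}$, and every element of $\mu_{22}$ occurs.

\begin{lem}\label{inertia}
The $I$-representation of $\sF_{r,t}$ is the sum of two irreducibles, one of dimension $22$ and slope $23/22$, and one of dimension $2$ and slope $1/2$. Its restriction to $P$ is a sum of $24$ nontrivial characters in $\Theta$. For some $\kappa_0\ne0$, their values under $\kappa$ are the elements of $\kappa_0\mu_{22}$, each taken once, and $0$, taken twice.
\end{lem}

\begin{proof}
The rank one sheaf being transformed is lisse on $\G_m$, with Swan conductors $23$ at $\infty$ and $1$ at $0$. Stationary phase \cite[2.3.3.1, 2.4.3]{Lau} gives the two summands and their slopes. Each is irreducible, because its slope has exact denominator equal to its dimension. As $22$ and $2$ are prime to $3$, the summands are induced from characters of the subgroups of index $22$ and $2$ \cite[1.14]{Ka-GKM}. So on $J$ the first is the sum of the $22$ conjugates of a character of Swan conductor $23$, and the second is a sum of two characters of Swan conductor $11$.
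\end{proof}

\begin{lem}{\rm (Primitivity Lemma)}\label{primitive}
Let $W$ be the representation of $\pi_1(\A^1/\overline{\F}_3)$ given by $\sF_{r,t}$. Then we have the following.
\begin{enumerate}[\rm(i)]
\item $W$ is primitive.
\item The group preserves no decomposition $W=A\otimes B$ with $\dim A,\dim B\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $W$ is a direct sum of at least two subspaces which are permuted transitively. The affine line has no nontrivial connected tame cover, so $P$ moves one of the subspaces. Its $P$-orbit spans a representation induced from a proper open subgroup of the pro-$3$ group $P$. That representation is isomorphic to its twist by some character $\lambda$ of order $3$. Hence $W$ contains three distinct characters $\theta,\theta\lambda,\theta\lambda^{-1}$ of $P$, and in particular $\lambda\in\Theta$. By Lemma \ref{inertia} no three characters in $W$ have the same value under $\kappa$, so $\kappa(\lambda)\ne0$. The three values are thus distinct, and their sum is $3\kappa(\theta)=0$.

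Suppose first that none of them is $0$. Then no two are opposite, and after dividing by $\kappa_0$ we have
$$\epsilon_1\zeta_1+\epsilon_2\zeta_2+\epsilon_3\zeta_3=0$$
with signs $\epsilon_i$ and distinct $\zeta_i\in\mu_{11}$. Raise this to the powers $3$, $81$ and $27$, which are $3$, $4$ and $5$ modulo $11$. We find $\sum_i\epsilon_i\zeta_i^m=0$ for $m=3,4,5$, contradicting the nonvanishing of the Vandermonde determinant.

So one of the values is $0$, and after renaming we may assume $\kappa(\theta)=0$. By self duality $(\theta\lambda)^{-1}$ occurs in $W$. It has the same nonzero value under $\kappa$ as $\theta\lambda^{-1}$, so the two characters are equal. Thus $\theta^2=1$ and $\theta=1$, contrary to Lemma \ref{inertia}.

(ii) We may assume $\dim B\le4$. Then $\End(B)$ is a subrepresentation of $\End(W)$ of dimension at most $16$, on which $P$ acts by characters in $\Theta$. A character with $\kappa\ne0$ has at least $22$ conjugates under $I$, so none occurs in $\End(B)$. Therefore $I^{(23/22)}$ commutes with $1\otimes\End(B)$, and each of its eigenspaces in $W$ has dimension divisible by $\dim B$. But by Lemma \ref{inertia} it has eigenspaces of dimension one.
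\end{proof}

We next locate the local systems of \cite{KRT-Co2} and \cite{KRT-Co3} inside $\sG'$. Let $V$ be the stalk of $\sG'$ at the origin.

\begin{lem}{\rm (Restriction Lemma)}\label{axes}
\begin{enumerate}[\rm(i)]
\item There are surjections $\lambda_2:\sG'|_{r=s=0}\to\Ql$ and $\lambda_3:\sG'|_{t=0}\to\Ql$, defined over $\F_3$, whose stalks at the origin are linearly independent.
\item The sheaf $\ker\lambda_2$ is the pullback by $t\mapsto-t$ of the sheaf $\sF(\psi,23,4)(1)$ of \cite{KRT-Co2}. It is geometrically irreducible, and wild inertia at $\infty$ acts through an elementary abelian group of order $3^4$.
\item Up to a constant field twist, $\ker\lambda_3$ has trace function
$$(r,s)\mapsto-\sum_{x\in K^\times}\chi_2(x)\psi_K(-x^{23}+rx^5+sx);$$
after $x\mapsto-x$ this is the two-parameter family of \cite{KRT-Co3}. Its restriction to the $s$-axis is geometrically irreducible, and wild inertia at $\infty$ acts through an elementary abelian group of order $3^5$.
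\item There is a nonscalar $\gamma\in\GL(V)$ with $\gamma^{23}=1$ which normalizes the geometric monodromy groups of $\sG'$ on $\A^3$ and on each coordinate axis.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $r=s=0$ then $f'$ vanishes on the line $y=0$, and if $t=0$ it vanishes on the line $x=0$. Restriction of $H^2_c$ to these lines defines $\lambda_2$ and $\lambda_3$. At the origin $f'=xy^2+x^{12}y$, and $(x,y)\mapsto(xy^2,x^{12}y)$ is an isogeny of $\G_m^2$ with kernel
$$C:=\{(\zeta,\zeta^{11}):\zeta^{23}=1\}.$$
By the K\"unneth formula, each $C$-isotypic part of $H^\ast_c(\G_m^2,\sL_{\psi(f')})$ is a tensor product of two one-dimensional spaces $H^1_c(\G_m,\sL_\chi\otimes\sL_\psi)$. So $H^2_c$ is the regular representation of $C$, and $H^3_c=0$. Excision gives an exact sequence
\begin{equation}\label{torus}
H^2_c(\G_m^2,\sL_{\psi(f')})(1)\longrightarrow V\xrightarrow{(\lambda_2,\lambda_3)}\Ql^{\,2}\longrightarrow0.
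\end{equation}
A map of lisse sheaves on a connected base which is surjective at one point is surjective.

(ii) On the $t$-axis $\sG$ and $\sG'$ coincide. So $\#K$ times the trace of $\ker\lambda_2$ is
$$\sum_{x\in K,\ y\in K^\times}\psi_K(x^4y+xy^6+ty)=\sum_{x\in K,\ y\in K^\times}\psi_K(x^4/y^{23}-4x-23ty),$$
by the substitution $x\mapsto-x/y^6$. This is the trace at $-t$ of $\sF(\psi,23,4)$, which is geometrically irreducible \cite[Lemma 1.5]{KRT-Co2}. The latter sheaf is a Kummer pullback of a hypergeometric sheaf with wild part of rank $20$. By \cite[Lemma 3.1]{KRT-Co1}, the image of wild inertia is the additive group of $\F_3(\mu_{20})=\F_{3^4}$.

(iii) The trace function was found in the proof of Lemma \ref{lisse}. On the $s$-axis we have the Fourier transform of a middle extension of rank one. By \cite[Lemma 1.2]{KRT-Co3}, the image of wild inertia is the additive group of $\F_3(\mu_{22})=\F_{3^5}$.

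(iv) The polynomial $f'$ is invariant under
$$(x,y,r,s,t)\mapsto(\zeta x,\zeta^{11}y,\zeta^{-5}r,\zeta^{-1}s,\zeta^{-11}t),\qquad\zeta^{23}=1.$$
So $\sG'$ is $C$-equivariant for an action on $\A^3$ which fixes the origin and preserves the axes. Let $\gamma$ be the action on $V$ of a generator of $C$. By \eqref{torus} it has at least $22$ distinct eigenvalues.
\end{proof}

\section{A criterion for finite monodromy}
For an integer $a\ge0$, let $[a]$ be the sum of its digits in base $3$. The following lemma is the classical reduction to Stickelberger's theorem, as in \cite{Ax}. It is the two-variable form of the criteria of \cite[\S2]{KRT-Co3} and \cite[\S2]{KRT-Co2}.

\begin{lem}\label{criterion}
Suppose that the following holds for every $n\ge1$, with $q=3^n$. Whenever $a,b,c,d,e$ are integers in $[0,q-1]$ such that
$$4a+b+5c+d\quad\mbox{and}\quad a+6b+e$$
are both positive multiples of $q-1$, we have
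\begin{equation}\label{digits}
[a]+[b]+[c]+[d]+[e]\ge2n.
\end{equation}
Then $\sG$ has finite arithmetic monodromy group.
\end{lem}

\begin{proof}
A geometrically irreducible local system which is pure of weight zero has finite $G_{arith}$ if all its traces are algebraic integers \cite[Proposition 2.1]{KRT-Co3}. So by Lemma \ref{lisse} it is enough to show $\ord_3S_K(r,s,t)\ge n$ for $K=\F_q$.

Let $\omega$ be the Teichm\"uller character of $K$, with $\omega(0)=0$ and $0^0=1$. For all $\xi\in K$ we have
$$\psi_K(\xi)=\sum_{a=0}^{q-1}g_a\,\omega(\xi)^a,$$
where $g_0=1$, $g_{q-1}=-q/(q-1)$, and $g_a=\Gauss(\psi_K,\omega^{-a})/(q-1)$ otherwise. By Stickelberger's theorem $\ord_3(g_a)=[a]/2$ for all $a$. Applying this to the five terms of $f$, we write $S_K(r,s,t)$ as the sum over $a,b,c,d,e$ of
$$g_ag_bg_cg_dg_e\,\omega(r)^c\omega(s)^d\omega(t)^e\sum_{x\in K}\omega(x)^{4a+b+5c+d}\sum_{y\in K}\omega(y)^{a+6b+e}.$$
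Such a term vanishes unless both exponents are multiples of $q-1$. If one of the exponents is $0$, the corresponding inner sum is $q$. If both are positive, the term has $\ord_3\ge n$ by \eqref{digits}.
\end{proof}

\section{The theorem of finite monodromy}

\begin{thm}\label{finite}
The arithmetic and geometric monodromy groups of $\sG$ are finite.
\end{thm}

We will prove \eqref{digits} by following the carries in the two additions, as Hollmann and Xiang did for the Welch and Niho conjectures \cite{H-X}. What makes the proof short is that one rounded linear function controls the carries, with only two exceptions.

For $m\in\Z$, let
$$N(m):=\left\lceil\frac m{30}-\frac12\right\rceil$$
be the integer nearest to $m/30$, with halves rounded down. It is nondecreasing, and $N(m+30)=N(m)+1$. For integers $i,j\ge1$, put $m=12i+13j$ and
$$\sigma(i,j):=i+j-1-N(3m)+N(m).$$

\begin{lem}\label{sigma}
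We have $\sigma(1,2)=\sigma(2,1)=-1$, and $\sigma(i,j)\ge0$ for all other $(i,j)$. Moreover $\sigma=1$ at each of
$$(3,6),\ (4,5),\ (7,3),\ (5,5),\ (6,1),\ (8,3).$$
\end{lem}

\begin{proof}
Write $m=30N(m)+\delta$ with $-14\le\delta\le15$. Then $N(3m)-N(m)=2N(m)+N(3\delta)$. Here $N(3\delta)$ is $-1$ for $\delta\le-5$, is $0$ for $-4\le\delta\le5$, and is $1$ for $\delta\ge6$. In each case $15N(3\delta)\le\delta+9$. Since $m\le13(i+j)-1$, we obtain
$$N(3m)-N(m)\le\frac{m+9}{15}\le\frac{13(i+j)+8}{15}.$$
This is less than $i+j$ when $i+j\ge5$, so $\sigma\ge0$ there. If $i+j=4$, then $49\le m\le51$, $N(m)=2$ and $N(3m)=5$, so $\sigma=0$. The remaining values are these.
$$\begin{array}{c|ccccccccc}
(i,j)&(1,1)&(2,1)&(1,2)&(3,6)&(4,5)&(7,3)&(5,5)&(6,1)&(8,3)\\ \hline
m&25&37&38&114&113&123&125&85&135\\
N(m)&1&1&1&4&4&4&4&3&4\\
N(3m)&2&4&4&11&11&12&12&8&13\\
\sigma&0&-1&-1&1&1&1&1&1&1
\end{array}$$
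\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $a,b,c,d,e$ be as in Lemma \ref{criterion}. Write $a=\sum_{k=0}^{n-1}a_k3^k$ with $a_k\in\{0,1,2\}$, read the indices modulo $n$, and put $a^{(k)}:=\sum_{l=0}^{n-1}a_{k+l}3^l$. Then
$$3a^{(k+1)}=a^{(k)}+(q-1)a_k.$$
Use the same notation for $b,c,d,e$. The numbers
$$i_k:=\frac{4a^{(k)}+b^{(k)}+5c^{(k)}+d^{(k)}}{q-1},\qquad j_k:=\frac{a^{(k)}+6b^{(k)}+e^{(k)}}{q-1}$$
are positive integers, and they satisfy
\begin{equation}\label{carry}
\begin{aligned}
3i_{k+1}&=i_k+4a_k+b_k+5c_k+d_k,\\
3j_{k+1}&=j_k+a_k+6b_k+e_k.
\end{aligned}
\end{equation}
Adding all these equations gives
\begin{equation}\label{total}
[a]+[b]+[c]+[d]+[e]-2n=2\sum_k(i_k+j_k-1-2a_k-3b_k-2c_k).
\end{equation}

Put $\alpha_k:=(i_k,j_k)$, $m_k:=12i_k+13j_k$, $\sigma_k:=\sigma(\alpha_k)$, and
$$\tau_k:=N(m_k+a_k+12d_k+13e_k)-N(m_k)\ge0.$$
By \eqref{carry},
$$3m_{k+1}=(m_k+a_k+12d_k+13e_k)+30(2a_k+3b_k+2c_k),$$
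and hence
$$N(3m_{k+1})-N(m_k)=\tau_k+2a_k+3b_k+2c_k.$$
Summing over $k$ and comparing with \eqref{total}, we find
$$[a]+[b]+[c]+[d]+[e]-2n=2\sum_k(\sigma_k+\tau_k).$$
By Lemma \ref{sigma}, the only negative terms on the right are the $\sigma_k=-1$ with $\alpha_k=(1,2)$ or $(2,1)$. To each such $k$ we now attach a term $\sigma_l$ or $\tau_l$ which is at least $1$.

\smallskip
{\it Case 1:} $\alpha_k=(1,2)$.

Since $i_{k-1}$ and $j_{k-1}$ are positive, \eqref{carry} forces $a_{k-1}=b_{k-1}=c_{k-1}=0$ and
$$\alpha_{k-1}=(3-d_{k-1},\,6-e_{k-1}).$$
If $\alpha_{k-1}=(3,6)$, we attach $\sigma_{k-1}=1$. Otherwise $m_{k-1}\le102$, and we attach
$$\tau_{k-1}=N(114)-N(m_{k-1})\ge4-3=1.$$

\smallskip
{\it Case 2:} $\alpha_k=(2,1)$.

Consider first any index $l$ with $\alpha_l=(2,1)$ or $(5,1)$, so that $m_l=37$ or $73$. If $(d_l,e_l)\ne(0,0)$, then $\tau_l\ge N(m_l+12)-N(m_l)=1$. If $d_l=e_l=0$, then \eqref{carry} read modulo $3$ gives $a_l=2$ and $b_l+2c_l\equiv2$. So $\alpha_{l+1}$ is given by the following table.
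$$\begin{array}{c|ccc}
(b_l,c_l)&(2,0)&(0,1)&(1,2)\\ \hline
\alpha_l=(2,1)&(4,5)&(5,1)&(7,3)\\
\alpha_l=(5,1)&(5,5)&(6,1)&(8,3)
\end{array}$$
If $(d_k,e_k)\ne(0,0)$, we attach $\tau_k$. If $d_k=e_k=0$ and $\alpha_{k+1}$ is $(4,5)$ or $(7,3)$, we attach $\sigma_{k+1}=1$. There remains the case $\alpha_{k+1}=(5,1)$. Here we attach $\tau_{k+1}$ if $(d_{k+1},e_{k+1})\ne(0,0)$, and $\sigma_{k+2}=1$ otherwise.

\smallskip
No term is attached twice, because the value of $\alpha_l$ recovers $k$ from $l$. Indeed, an attached $\tau_l$ has $k=l+1$ if $j_l\ge4$, has $k=l$ if $\alpha_l=(2,1)$, and has $k=l-1$ if $\alpha_l=(5,1)$. An attached $\sigma_l$ has $k=l+1$ if $\alpha_l=(3,6)$, has $k=l-1$ if $\alpha_l=(4,5)$ or $(7,3)$, and has $k=l-2$ otherwise.

Thus $\sum_k(\sigma_k+\tau_k)\ge0$. This proves \eqref{digits}, and Lemma \ref{criterion} applies.
\end{proof}

\section{Identification of the monodromy groups}
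Let $\Lambda$ be the Leech lattice, scaled to be unimodular, so that its minimal norm is $4$ and $\Aut(\Lambda)=2.\Co_1$. We begin with a recognition theorem. Its proof follows the pattern of \cite[Theorem 4.1]{KRT-Co2} and \cite[Proposition 2.8]{G-T}.

\begin{thm}\label{group}
Let $W=\C^{24}$, and let $G<\GL(W)$ be a finite irreducible group with the following properties:
\begin{enumerate}[\rm(i)]
\item the character of $W$ is real;
\item $G$ is primitive, and preserves no decomposition $W=A\otimes B$ with $\dim A,\dim B\ge2$;
\item $11$ divides $|G|$;
\item some $3$-subgroup $Q$ of $G$, of order greater than $3$, fixes no nonzero vector.
\end{enumerate}
Then $G\cong2.\Co_1$ and $W\cong\Lambda\otimes\C$.
\end{thm}

\begin{proof}
By (i), $\bfZ(G)\le\{\pm1\}$. By (ii) and Clifford theory, every noncentral normal subgroup of $G$ is irreducible on $W$. As $24$ is not a prime power, every normal subgroup of prime power order is central. The generalized Fitting subgroup contains its centralizer, so $G$ has a component $L$. If $L$ has $k$ conjugates, their central product is irreducible, and $24$ is a $k^{\mathrm{th}}$ power. Hence $k=1$. So $L$ is a normal, irreducible, quasisimple subgroup, and
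$$S\le G/\bfZ(G)\le\Aut(S),\qquad S:=L/\bfZ(L).$$
By \cite{H-M}, a quasisimple group with an irreducible complex representation of degree $24$ has as its simple quotient one of
$$\Alt_7,\ \Alt_8,\ \Alt_{25},\ \PSL_3(4),\ \PSp_4(3),\ \PSp_4(7),\ \Co_1,$$
or $\PSL_2(q)$ with $q\in\{23,25,47,49\}$. Condition (iii) leaves three of these.

$\bullet$ $S=\PSL_2(23)$. Then $9$ does not divide $|G|$, contrary to (iv).

$\bullet$ $S=\Alt_{25}$. Then $L=\Alt_{25}$ acts by its deleted permutation representation, and $Q\le L$ because $G/L$ is a $2$-group. A $3$-group is intransitive on $25$ points, so $Q$ fixes a nonzero vector, contrary to (iv).

$\bullet$ $S=\Co_1$. Then $L=2.\Co_1$, acting on $\Lambda\otimes\C$. Since $S$ has no outer automorphisms and $-1\in L$, we get $G=L$.
\end{proof}

\begin{thm}\label{main}
The local system $\sG$ on $\A^3/\F_3$ has
$$G_{geom}=G_{arith}=2.\Co_1,$$
acting as on the Leech lattice. For every finite extension $k/\F_3$, every $r\in k$ and every $t\in k^\times$, the same holds for the rigid local system $\sF_{r,t}$ on $\A^1/k$.
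\end{thm}

\begin{proof}
Each of the four groups lies between $G_{geom}(\sF_{r,t})$ and $G_{arith}(\sG')$. Let $G$ be any group in this range. It is finite by Theorem \ref{finite}, and it is irreducible. Its character is rational, by Lemma \ref{lisse} and Chebotarev. Condition (ii) of Theorem \ref{group} holds for $G_{geom}(\sF_{r,t})$ by Lemma \ref{primitive}, and so for $G$. By Lemma \ref{inertia}, the image of $I$ has an irreducible representation of degree $22$, which gives (iii). The image of $P$ acts by at least $22$ distinct characters and has no invariants, which gives (iv).
\end{proof}

We now recover the groups found in \cite{KRT-Co2} and \cite{KRT-Co3}, together with their relative position. The proof does not use the finiteness theorems of those papers.

\begin{cor}\label{conway}
Identify $V$ with $\Lambda\otimes\Ql$. There are vectors $v_2,v_3\in\Lambda$ with Gram matrix
$$\begin{pmatrix}4&1\\1&6\end{pmatrix}$$
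and the following properties.
\begin{enumerate}[\rm(i)]
\item On the line $r=s=0$, both monodromy groups of $\sG$ are the stabilizer $\Co_2$ of $v_2$.
\item On the plane $t=0$, and on the line $r=t=0$, both monodromy groups of $\sG$ are the stabilizer $\Co_3$ of $v_3$.
\end{enumerate}
\end{cor}

\begin{proof}
We use the following facts from \cite[Chapter 10]{C-S} and \cite{ATLAS}. A nonzero class in $\Lambda/2\Lambda$ either has as its shortest vectors a single pair $\pm v$ of norm $4$ or $6$, or has stabilizer $2^{12}{:}M_{24}$. The stabilizer of a vector of norm $4$ is $\Co_2$, and that of a vector of norm $6$ is $\Co_3$. In each of these two groups, every maximal subgroup of order divisible by $23$ is isomorphic to $M_{23}$. A Sylow $3$-subgroup of $\Co_2$ has order $3^6$ and contains an extraspecial group $3^{1+4}$.

Let $H_2$ and $H_3$ be the geometric monodromy groups on the $t$-axis and on the $s$-axis. By Lemma \ref{axes}, $H_i$ fixes a line of $V$ pointwise and is irreducible on its orthogonal complement. So $23$ divides $|H_i|$. By the same lemma $3^4$ divides $|H_i|$, whereas $3^4$ does not divide $|M_{24}|$.

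The fixed line is rational, so $H_i$ fixes a primitive vector of $\Lambda$, and hence a nonzero class in $\Lambda/2\Lambda$. The stabilizer of this class cannot be $2^{12}{:}M_{24}$. So $H_i$ preserves a pair $\pm v_i$ of norm $4$ or $6$. The only $H_i$-stable line is the fixed line, so $H_i$ fixes $v_i$. As $H_i$ does not embed in $M_{23}$, it is the full stabilizer of $v_i$.

The group $H_3$ contains an abelian subgroup of order $3^5$. In a Sylow $3$-subgroup of $\Co_2$, such a subgroup would meet $3^{1+4}$ in an abelian group of order at least $3^4$, which is impossible. So $v_3$ has norm $6$.

Since $2.\Co_1$ has no outer automorphisms, the element $\gamma$ of Lemma \ref{axes}(iv) is a scalar multiple of an element $g\in2.\Co_1$, which we may take to have order $23$. It normalizes $H_2$ and $H_3$ and has odd order, so it fixes $v_2$ and $v_3$. By Sylow's theorem we may assume $g\in M_{24}$ in the usual coordinates. The fixed lattice $\Lambda^g$ then has rank $2$ and contains
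$$(-3,1^{23})/\sqrt8\quad\mbox{and}\quad(5,1^{23})/\sqrt8.$$
These two vectors have the stated Gram matrix. Its determinant $23$ is squarefree, so they form a basis of $\Lambda^g$. Up to sign they are the only vectors of norms $4$ and $6$ in $\Lambda^g$.

The stalk of $\lambda_i$ is $H_i$-invariant, so it is a multiple of the inner product with $v_i$. By Lemma \ref{axes}(i), $v_2$ and $v_3$ are linearly independent. Hence $v_2$ has norm $4$, and the Gram matrix is as stated after a choice of sign. Finally, the arithmetic monodromy group on $r=s=0$ contains $H_2$ and fixes $\lambda_2$, so it equals $H_2$. In the same way the arithmetic monodromy group on $t=0$ equals $H_3$, and the other groups in (ii) lie in between.
\end{proof}

\section{The Leech lattice}
Elkies \cite{El} constructed the Leech lattice as a Mordell--Weil lattice in characteristic $2$. Theorem \ref{main} gives such a construction in characteristic $3$, with the largest possible Galois action.

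\begin{thm}\label{MW}
Let $F:=\F_3(r,s,t)$, and let $E$ be the elliptic curve
$$Y^2=X^3-TX+T(T^6+t)^2-rT^4-sT^2$$
over $F(T)$. Then $E(\overline F(T))$, with its height pairing, is similar to the Leech lattice, and the absolute Galois group of $F$ maps onto its full isometry group. As a Galois module, $E(\overline F(T))\otimes\Ql$ is the generic stalk of $\sG'$.
\end{thm}

\begin{proof}
The curve $E$ has discriminant $T^3$ and $j$-invariant $0$. So it is supersingular, with good reduction on $\G_m$ and additive reduction at $0$ and $\infty$. At $T=0$ the Weierstrass model is regular, so the special fibre of the N\'eron model is $\G_a$. Hence $M:=E(\overline F(T))$ has no torsion prime to $3$. It has no $3$-torsion because $E$ is supersingular.

Let $\sE$ be the minimal elliptic surface of $E$ over $\overline F$. Let $D$ be the union of the zero section and the two bad fibres, and put $\sE^\circ:=\sE\setminus D$. Since $H^1(D,\Ql)=0$, the group $H^2_c(\sE^\circ,\Ql)$ is the orthogonal complement in $H^2(\sE,\Ql)$ of the components of $D$.

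Let $U$ be the Artin--Schreier surface
$$z^3-z=x\eta^2+h(x),\qquad x\ne0.$$
The involution $\iota:(x,\eta,z)\mapsto(-x,\eta,-z)$ acts freely on $U$. The functions
$$T=x^2,\qquad X=xz,\qquad Y=x^2\eta$$
identify $U/\iota$ with $\sE^\circ$. Decompose $H^2_c(U,\Ql)$ under $z\mapsto z+1$. The invariant part is $H^2_c(\G_m\times\A^1,\Ql)=0$, and $\iota$ interchanges the other two parts. Therefore
$$H^2_c(\sE^\circ,\Ql)(1)\cong H^2_c(\G_m\times\A^1,\sL_{\psi(f')})(1),$$
which is the generic stalk of $\sG'$. By Theorem \ref{finite}, an open subgroup of the Galois group of $F$ acts trivially on $H^2(\sE,\Ql)(1)$.

The surface $U$ is dominated by the product of the curves $z_1^3-z_1=w^2$ and $z_2^3-z_2=h(\xi^2)$, through $x=\xi^2$, $\eta=w/\xi$, $z=z_1+z_2$. Over a finitely generated field, the Tate conjecture for divisors holds for products of curves, and it passes along dominant rational maps; see \cite{Za} and \cite[\S5]{Ta}. So $H^2(\sE,\Ql)(1)$ is spanned by divisor classes. By \cite{Sh}, $M\otimes\Q$ is the orthogonal complement of the components of $D$ in $\mathrm{NS}(\sE)\otimes\Q$. This proves the last assertion.

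By Theorem \ref{main}, the Galois group acts on $M$ through $2.\Co_1$. The modules $M\otimes\Q$ and $\Lambda\otimes\Q$ have the same character, so they are isomorphic. For every prime $p$ the module $\Lambda/p\Lambda$ is irreducible, since $2.\Co_1$ is perfect and has no nontrivial irreducible representation of degree less than $24$ in any characteristic \cite{H-M}. So every invariant lattice in $\Lambda\otimes\Q$ is a multiple of $\Lambda$. The height pairing is Galois invariant, and by Schur's lemma it is a multiple of the form on $\Lambda$.
\end{proof}

\begin{rmk}
Both degenerations of Corollary \ref{conway} can be seen on $E$. When $r=s=0$, the curve has the rational point $\bigl((T^6+t)^2,(T^6+t)^3\bigr)$. When $t=0$, the fibre at $T=0$ becomes reducible. We have not determined the scale of the height pairing in Theorem \ref{MW}.
\end{rmk}

\end{document}
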